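\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title[An elementary proof of the Rado conditions]{An elementary proof of the Rado conditions for nonlinear Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 11D99}
\keywords{Diophantine equation, partition regular, Rado condition, compactness}

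\begin{abstract}
Barrett, Lupini, and Moreira used nonstandard analysis to show that partition regular Diophantine equations obey two constraints, the maximal and the minimal Rado condition. We obtain both from a single one-page argument, which needs only the pigeonhole principle and the Bolzano--Weierstrass theorem, in $\R$ for the first condition and in $\Z_p$ for the second.

We also give a short proof of their characterization of partition regularity for $x^2-xy+ax+by+cz$ and $x^2-y^2+ax+by+cz$ when $abc=0$ or $a+b+c=0$. It relies on the classical van der Waerden theorem in place of the polynomial one.
\end{abstract}

\maketitle

\section{Introduction}

An equation is \emph{partition regular} if it has infinitely many monochromatic solutions, however $\N$ is colored with finitely many colors. The subject begins with the theorems of Schur \cite{Schur} on $x+y=z$ and of van der Waerden \cite{vdW} on arithmetic progressions. Rado \cite{Rado} settled the linear case. In particular, a homogeneous linear equation with nonzero coefficients is partition regular exactly when some of its coefficients add up to zero. For the necessity, he colored an integer by its last nonzero digit in a large prime base.

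No such characterization is known in higher degree. Lefmann \cite{Lef} carried Rado's obstruction over to homogeneous polynomials, and Di Nasso and Luperi Baglini \cite{DLB} found obstructions for inhomogeneous ones by nonstandard methods. These results are subsumed by the main theorem of Barrett, Lupini, and Moreira \cite{BLM}, which establishes the \emph{maximal} and \emph{minimal Rado conditions}. Their proof takes place in a $\mathfrak c^+$-saturated extension of $\N$. It uses the properties of indiscernible hypernatural numbers, overspill, and nonstandard characterizations of partition regularity, of an auxiliary notion of $p$-partition regularity, and of Rado functionals. It then proceeds in three separate parts: one for the leading digits, one for translating by a root, and one for the final digits.

Arruda and Luperi Baglini \cite{ALB} subsequently described Rado functionals through systems of linear equations and inequalities. Closest to the present note is the work of Luperi Baglini and Vegnuti \cite{LBV}, who rederive the maximal condition from a theory of Archimedean classes of hypernatural numbers, again within nonstandard analysis.

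Here we prove both conditions at once and at full strength, with no nonstandard analysis, no ultrafilters, and no auxiliary results. Two observations make this possible. First, the definition of a Rado functional quantifies over all colorings, but there are only countably many candidates for a functional. Countably many colorings thus suffice to expose all the false candidates, and an ordinary sequence of solutions can take the place of a hypernatural one. Second, once each integer is written as $a+q^eu$, with $a$ in a finite set and $u$ in a compact set, the two conditions are the same limit computed in two different fields.

The underlying idea, to group monomials according to base $q$ expansions and let the dominant ones cancel, is that of \cite{BLM} and goes back to Rado. Fixing one coloring against each false candidate is a familiar device; for finitely many candidates it appears in the first proof of \cite[Theorem A]{LBV}.

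Section \ref{S:main} contains the definitions and statements, and Section \ref{S:nec} is the whole proof of the main theorem. The remaining two sections concern the second result of \cite{BLM}, on two families of quadratic equations. Section \ref{S:conf} supplies the configurations that are needed, by the method of Moreira \cite{Mor}, and Section \ref{S:app} applies them. Results of \cite{BLM} are numbered as in its arXiv version, and none of them is used in our proofs.

\section{Main results}\label{S:main}

Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a prime $p$, the $p$-adic valuation is $v_p$, and $\Z_p^\times$ is the compact group of $p$-adic units. All colorings have finitely many colors, and a vector is \emph{monochromatic} if its entries share a color.

Throughout, $P=\sum_\alpha c_\alpha x^\alpha\in\Z[x_1,\dots,x_n]$ is a nonzero polynomial, $\Supp(P)=\{\alpha\in\N_0^n:c_\alpha\neq0\}$, and $|\alpha|=\alpha_1+\dots+\alpha_n$. We put
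\[
\tilde P(w)=P(w,\dots,w),\qquad P^{(a)}(x)=P(x_1+a,\dots,x_n+a).
\]
We call $P$ \emph{partition regular} if every coloring of $\N$ admits infinitely many monochromatic solutions of $P(x)=0$. One can then require all entries of such a solution to exceed any given $k$, by giving each of $1,\dots,k$ a new color of its own.

The next definition has a \emph{lower} and an \emph{upper} version.

\begin{definition}\label{D:functional}
Let $S\subseteq\N_0^n$ be finite and nonempty, and let $t\in\N_0^n$. The \emph{weight} of $\alpha\in S$ is $\alpha\cdot t$. List the distinct weights as $M_0,\dots,M_\ell$, in increasing order in the lower version and in decreasing order in the upper version. Given $0\le m\le\ell$, put
\[
J_i=\{\alpha\in S:\alpha\cdot t=M_i\},\qquad M=\min\{M_0,\dots,M_m\},\qquad d_i=M_i-M .
\]
We say that $t$ \emph{realizes} the tuple $F=(J_0,\dots,J_\ell;d_0,\dots,d_m)$ with \emph{gap} $|M_{m+1}-M_m|$. The gap is $\infty$ if $m=\ell$.

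Such a tuple $F$ is a (lower or upper) \emph{Rado functional} if, for every coloring of $\N_0$ and every $N\in\N$, infinitely many monochromatic vectors realize $F$ with gap at least $N$. It is a Rado functional \emph{for $P$} if moreover $J_0\cup\dots\cup J_\ell=\Supp(P)$.
\end{definition}

These are the notions of \cite[Definitions 2.12 and 2.13]{BLM}. We have written $t$ for the linear map $\alpha\mapsto\alpha\cdot t$, and kept the entry $d_0=0$ (lower) or $d_m=0$ (upper) that is suppressed there. Coloring $\N$ instead of $\N_0$ makes no difference, since $0$ can have its own color. For a Rado functional $F$ for $P$ and an integer $q\ge2$, let
\[
R_{P,F,q}(w)=\sum_{i=0}^m q^{d_i}\sum_{\alpha\in J_i}c_\alpha w^{|\alpha|}.
\]
We say that $\tilde P$ \emph{splits} if $\tilde P(w)=\lambda(w-a_1)\cdots(w-a_D)$ with $D\geq1$, $\lambda\ne0$, and $\lambda,a_1,\dots,a_D\in\Z$. (If $\tilde P$ is a nonzero constant $\lambda$, coloring by residues modulo $|\lambda|+1$ shows that $P$ is not partition regular.)

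\begin{definition}[{\cite[Definitions 2.16 and 2.17]{BLM}}]\label{D:conditions}
The \emph{maximal Rado condition} holds for $P$ if, for each integer $q\ge2$, there is an upper Rado functional $F$ for $P$ such that $R_{P,F,q}$ vanishes somewhere in $[1,q]$.

When $\tilde P$ splits, the \emph{minimal Rado condition} holds for $P$ if, for each prime $p$, there are a root $a\in\Z$ of $\tilde P$ and a lower Rado functional $F$ for $P^{(a)}$ such that $R_{P^{(a)},F,p}$ vanishes somewhere in $\Z_p^\times$.
\end{definition}

In \cite{BLM} the coefficients of $P^{(a)}$ are written, by Taylor's formula, as $\frac1{\alpha!}\frac{\partial^\alpha P}{\partial x^\alpha}(a,\dots,a)$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.19]{BLM}}]\label{T:main}
Let $P$ be partition regular.
\begin{enumerate}
\item The maximal Rado condition holds for $P$.
\item If $\tilde P$ splits, the minimal Rado condition holds for $P$.
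\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) in the next statement is \cite[Theorem 2.21]{BLM}.

\begin{theorem}\label{T:quad}
Let $a,b,c\in\Z$ satisfy $abc=0$ or $a+b+c=0$, and let $P$ be one of
\[
P_1=x^2-xy+ax+by+cz,\qquad P_2=x^2-y^2+ax+by+cz.
\]
The following are equivalent:
\begin{enumerate}
\item $P$ is partition regular;
\item either $\tilde P=0$, or the minimal Rado condition holds for $P$;
\item $a+b+c=0$ or $a=b=0$.
\end{enumerate}
When they hold, every coloring admits infinitely many nonconstant monochromatic solutions, and these can be taken with pairwise distinct entries if $c\ne0$.
\end{theorem}

\section{Necessity of the Rado conditions}\label{S:nec}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $q\ge2$, assumed prime for part (2). We prove the two parts together, using the following notation.
\[
\begin{array}{c|cccc}
 & \text{field }K & \text{compact set }C & \text{finite set }A & \text{version of Definition \ref{D:functional}}\\ \hline
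(1) & \R & [1,q] & \{0\} & \text{upper}\\
(2) & \Q_q & \Z_q^\times & \{a_1,\dots,a_D\} & \text{lower}
\end{array}
\]
Write each $x\in\N\setminus A$ as
\[
x=a(x)+q^{e(x)}u(x),\qquad a(x)\in A,\quad e(x)\in\N_0,\quad u(x)\in C.
\]
In case (1), take $e(x)=\lfloor\log_qx\rfloor$. In case (2), choose the root $a(x)$ so that $e(x)=v_q(x-a(x))$ is as large as possible.

\medskip
\emph{Step 1: a sequence of solutions.} There are only countably many tuples $F$. For each one that is \emph{not} a Rado functional, fix a coloring $\chi_F$ and a number $N_F$ such that only finitely many $\chi_F$-monochromatic vectors realize $F$ with gap at least $N_F$. List these colorings as $\chi_1,\chi_2,\dots$.

Given $k\in\N$, cut $C$ into finitely many pieces of diameter at most $1/k$, and color $x\in\N\setminus A$ by the data
\[
a(x),\qquad x\bmod q^k,\qquad\text{the piece containing }u(x),\qquad\chi_1(e(x)),\dots,\chi_k(e(x)).
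\]
Choose a monochromatic solution of $P=0$ whose entries exceed $k$ and lie outside $A$. Write its entries as
\[
x_j=a+q^{t_j}u_j\qquad(1\le j\le n),
\]
where $a$, $t$, and $u$ depend on $k$. Each $t_j$ tends to infinity with $k$. In case (1) this is because $x_j>k$. In case (2) we have $\tilde P(x_j)\equiv P(x)=0\pmod{q^k}$, so the choice of $a$ gives $k\le v_q(\tilde P(x_j))\le v_q(\lambda)+Dt_j$.

\medskip
\emph{Step 2: the functional.} Pass to a subsequence along which
\begin{itemize}
\item $a$ is constant, and $u_1$ converges to some $w\in C$, so that every $u_j$ converges to $w$;
\item the ordered partition $(J_0,\dots,J_\ell)$ of $\Supp(P^{(a)})$ defined by $t$ is constant;
\item each of the integers $|M_i-M_0|$ is either constant or tends to infinity.
\end{itemize}
These integers increase with $i$, so there is an $m$ such that the constant ones are those with $i\le m$. Hence all the vectors $t$ realize one and the same tuple $F=(J_0,\dots,J_\ell;d_0,\dots,d_m)$, with gap tending to infinity.

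This $F$ is a Rado functional for $P^{(a)}$. Otherwise $\chi_F$ would be on our list, and for all large $k$ the vector $t$ would be $\chi_F$-monochromatic and realize $F$ with gap at least $N_F$. There are infinitely many such vectors because $t_j\to\infty$, contrary to the choice of $\chi_F$ and $N_F$.

\medskip
\emph{Step 3: the root.} Let $b_\alpha$ be the coefficients of $P^{(a)}$, and let $M=\min\{M_0,\dots,M_m\}$. Then
\[
0=q^{-M}P^{(a)}(q^{t_1}u_1,\dots,q^{t_n}u_n)=\sum_{i=0}^{\ell}q^{M_i-M}\sum_{\alpha\in J_i}b_\alpha u^\alpha .
\]
For $i\le m$ the exponent $M_i-M$ equals $d_i$. For $i>m$ it tends to $-\infty$ in case (1) and to $+\infty$ in case (2), so in both cases $q^{M_i-M}\to0$ in $K$. Since $u^\alpha\to w^{|\alpha|}$, the limit of the identity is $R_{P^{(a)},F,q}(w)=0$. As $w\in C$ and $a\in A$, this is the required condition.
\end{proof}

\begin{remark}
Part (2) holds whenever $\tilde P\neq0$, split or not, provided that the root $a$ is allowed to lie in $\Z_q$. Let $A$ be the finite set of roots of $\tilde P$ in $\Z_q$. Coloring by residues gives a root of $\tilde P$ modulo every $q^k$, so $A\ne\varnothing$ by compactness. In Step 1, $\tilde P(x_j)\to0$ in $\Z_q$. By compactness again, the distance from $x_j$ to $A$ tends to $0$, that is, $t_j\to\infty$. The rest is unchanged, except that $P^{(a)}$ now has coefficients in $\Z_q$.
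\end{remark}

\section{Partition regularity of polynomial configurations}\label{S:conf}

A set $B\subseteq\N$ is \emph{piecewise syndetic} if, for some $g$, the union $\bigcup_{i=0}^g(B-i)$ contains arbitrarily long intervals. Such sets are infinite, and the property passes to supersets, translates, and dilates. We use two classical facts.
\begin{itemize}
\item If a piecewise syndetic set is divided into finitely many parts, one of the parts is piecewise syndetic \cite[Theorem 1.24]{Fur}.
\item For any number of colors and any length, there is a $W$ such that every coloring of $\{0,\dots,W\}$ with that many colors has a monochromatic arithmetic progression of that length \cite{vdW}.
\end{itemize}
The following lemma is a weak form of a theorem of Furstenberg and Glasner \cite{FG}. Its derivation from van der Waerden's theorem is in the manner of Beiglb\"ock \cite{Bei}.

\begin{lemma}\label{L:vdw}
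If $B$ is piecewise syndetic and $L\in\N$, there is an $h\in4\N$ such that the set $\{r\in\N:r+kh\in B\text{ for all integers }|k|\le L\}$ is piecewise syndetic.
\end{lemma}

\begin{proof}
Take $g$ as in the definition, and take $W$ for $g+1$ colors and length $2L+1$. The set $T$ of those $r\in\N$ with $\{r,\dots,r+4W\}\subseteq\bigcup_{i=0}^g(B-i)$ contains arbitrarily long intervals. For $r\in T$, color each $j\in\{0,\dots,W\}$ by some $i\le g$ with $r+4j+i\in B$. This yields $i\le g$, $j\le W$, and $1\le d\le W$ such that $r+4j+i+4kd\in B$ for all $|k|\le L$. One of the finitely many triples $(i,j,d)$ serves for a piecewise syndetic set of $r$. Translate this set by $4j+i$ and put $h=4d$.
\end{proof}

For $\eps=0$ the next statement is a case of Moreira's theorem \cite{Mor}. For $\eps=1$ it is essentially the linear case of \cite[Theorem 4.9]{BLM}, where more general configurations are obtained from the Bergelson--Leibman theorem \cite{BL}. Only the linear case is needed here, and Moreira's combinatorial construction handles both values of $\eps$ at once.

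\begin{proposition}\label{P:conf}
Let $\eps\in\{0,1\}$, $\rho\in\Z$, $L\in\N$, and $X=\{r\in\N:r\equiv\eps\rho\pmod 4\}$. For every coloring of $X$ there is an $h\in4\N$ such that
\[
\{r(\eps+h)\}\cup\{r+kh:|k|\le L\}
\]
is a monochromatic subset of $X$ for infinitely many $r$.
\end{proposition}

\begin{proof}
The set $X$ is piecewise syndetic, and is closed under multiplication by positive integers congruent to $\eps$ modulo $4$. Let $B_0\subseteq X$ be monochromatic and piecewise syndetic. Given $B_{i-1}$ and $s_1,\dots,s_{i-1}$, use Lemma \ref{L:vdw} to find $h_i\in4\N$ such that
\[
D_i=\{r\in\N:r+kh_i\in B_{i-1}\text{ for all }|k|\le L(s_1\cdots s_{i-1})^2\}
\]
is piecewise syndetic. Put $s_i=\eps+h_i$, and let $B_i$ be a monochromatic piecewise syndetic subset of $s_iD_i\subseteq X$.

We claim that, for $j<i$, $s=s_{j+1}\cdots s_i$, and $r\in\Q$,
\begin{equation}\label{E:claim}
rs\in B_i\quad\Longrightarrow\quad r+k(s-\eps)\in B_j\ \text{ for all }|k|\le L.
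\end{equation}
For $i=j+1$ this holds because $r\in D_i$. For larger $i$, write $s=s's_i$. Then $rs'\in D_i$, and so $(r+ks'h_i)s'\in B_{i-1}$. By induction on $i$, applied to $r+ks'h_i$ and $\eps k$, the set $B_j$ contains
\[
r+ks'h_i+\eps k(s'-\eps)=r+k(s-\eps),
\]
where we used $\eps^2=\eps$. This proves \eqref{E:claim}.

Now choose $j<i$ such that $B_j$ and $B_i$ have the same color. Then $h=s-\eps$ lies in $4\N$, and by \eqref{E:claim} each of the infinitely many $r$ with $rs\in B_i$ is as required.
\end{proof}

\section{Applications}\label{S:app}

Let $P$ be $P_1$ or $P_2$, so that $\tilde P(w)=(a+b+c)w$. We treat the two polynomials together.

\begin{lemma}\label{L:no}
If $abc=0$, $a+b+c\ne0$, and $(a,b)\ne(0,0)$, then the minimal Rado condition fails for $P$.
\end{lemma}

\begin{proof}
The only root of $\tilde P$ is $0$. Fix a prime $p>|a|+|b|+|c|$, and let $F$ be any lower Rado functional for $P$. Color $0$ by itself, and color the positive integers by the parity of $v_2$. Some nonzero monochromatic vector $t$ realizes $F$. Its entries are positive, and none is twice another.

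Identify indices with monomials. One of $x,y$ occurs in $P$ as a linear term; call it $\xi$, and call the other one $\eta$. The monomials $\xi^2$ and $xy$ have larger weight than $\xi$, so they are not in $J_0$. The monomial $\eta^2$ cannot have the same weight as a linear monomial. Hence either $J_0=\{\eta^2\}$, or $J_0$ consists of linear monomials.

As $d_i\ge1$ for $i\ge1$, it follows that $R_{P,F,p}(w)$ is congruent modulo $p$ to $\pm w^2$ or to $\sigma w$, where $\sigma$ is the sum of one or more of the nonzero numbers among $a,b,c$. There are at most two such numbers and their total is nonzero, so $0<|\sigma|<p$. Thus $R_{P,F,p}$ has no root in $\Z_p^\times$.
\end{proof}

\begin{lemma}\label{L:yes}
If $a+b+c=0$ or $a=b=0$, then every coloring $\chi$ of $\N$ admits infinitely many monochromatic solutions of $P=0$ with $z>\max\{x,y\}$, and with $x\ne y$ if $c\ne0$.
\end{lemma}

\begin{proof}
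Put $\eps=1$ if $a+b+c=0$, and $\eps=0$ otherwise. Put also $\beta=2b+\eps c$. Then $a=-b-\eps c$, $\eps b=b$, and $\eps\beta=\beta$. Consequently
\[
P_1=(x-b)(x-y)+c(z-\eps x),\qquad P_2=(x+y-b)(x-y)+c(z-\eps x).
\]
For all $r$ and $h$, these polynomials vanish respectively at
\[
\bigl(b+r,\ b+r+ch,\ b+r(\eps+h)\bigr),\qquad
\tfrac14\bigl(\beta+r-ch,\ \beta+r+ch,\ \beta+r(\eps+h)\bigr).
\]
Indeed, the two summands are $-chr$ and $chr$ in the first case, and $-ch(r+\eps c)/4$ and $ch(r+\eps c)/4$ in the second.

Apply Proposition \ref{P:conf} with $L=|c|+1$. For $P_1$, take $\rho=0$ and the coloring $r\mapsto\chi(b+r)$. For $P_2$, take $\rho=-\beta$ and the coloring $r\mapsto\chi((\beta+r)/4)$. The finitely many $r$ at which the argument of $\chi$ is not positive may be colored arbitrarily. We obtain an $h\ge4$ and infinitely many $r$, and every sufficiently large one among them gives a solution of the required kind.
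\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quad}]
Theorem \ref{T:main} gives (1)$\Rightarrow$(2), and Lemma \ref{L:no} gives (2)$\Rightarrow$(3). Lemma \ref{L:yes} gives (3)$\Rightarrow$(1) and the final assertion.
\end{proof}

\begin{remark}
The case $a=b=0\ne c$ must be allowed for $P_2$ as well as for $P_1$, although it is absent from the list in \cite[Lemma 5.3]{BLM}. It includes the equation $y^2-x^2=z$ treated in \cite{Mor}.
\end{remark}

\end{document}
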